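\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sam}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\algo}{\textsc{ladder}}
\newcommand{\fd}{\textsc{tri\`est-fd}}
\DeclareMathOperator*{\avg}{avg}

\title{The Optimal Fixed Memory Size for Counting Triangles\\ in Fully-dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{``What's done cannot be undone.''} -- Macbeth, Act V.
\smallskip

We determine, up to polylogarithmic factors, the fixed amount of memory needed
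to approximate the number of triangles in a stream of edge insertions and
deletions. Suppose the stream has $t$ updates, the graph never has more than $m$
edges or more than $\Delta_E$ triangles on an edge, and it ends with $T\le cm$
triangles, at most $\Delta_V$ of them on a vertex. For constant accuracy the
answer is
\[
 \frac mT\Bigl(\Delta_E+\sqrt{\Delta_V}
 +\min\bigl\{T^{1/3},\sqrt{\Delta_V\,t/m}\bigr\}\Bigr).
\]
The term depending on $t$ is attained by \algo, a new algorithm for global and
local counts that needs no information about the graph. The matching lower bound
applies to all algorithms, even when no triangle is ever destroyed and the graph
is at its largest when queried.
\end{abstract}

\section{Introduction}\label{sec:intro}
A program that monitors a changing network usually receives its memory in
advance, and must stay within it for the whole stream. De Stefani, Epasto,
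Riondato, and Upfal~\cite{triest} studied triangle counting under this constraint.
Their algorithm \fd{} takes only the memory size $M$ as a parameter, handles
deletions, and returns unbiased global and local estimates at any time. Their
analysis gives constant relative error for $M$ of order $m/T^{1/3}+m\Delta_E/T$,
provided that the graph still has more than half of its largest number of edges.

Two extreme cases have since been settled. Without deletions, the optimal memory
is about $M_{\mathrm{ins}}=m(\Delta_E+\sqrt{\Delta_V})/T$~\cite{bov,kp17,jk}.
For linear sketches, which tolerate arbitrary deletions, it is about
$M_{\mathrm{ins}}+m/T^{2/3}$~\cite{kp17,kkp}. The gap can be as large as
$m^{1/3}$. The setting of~\cite{triest} lies between these cases, since the graph
is always simple and never much larger than at query time. We show that in this
setting the answer depends on the \emph{length} of the stream. The terms in the
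following statement are defined in Sect.~\ref{sec:prelims}.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every constant $\varepsilon\in(0,c]$ and
all integers with $1\le\Delta_E\le\Delta_V\le T\le cm$ and $m\le t$, the least
memory of an algorithm that is $\varepsilon$-accurate on
$\mathfrak S(t,m,T,\Delta_E,\Delta_V)$ is
\[
 \widetilde\Theta\left(\frac{m(\Delta_E+\sqrt{\Delta_V})}{T}
 +\min\left\{\frac{\sqrt{m\,t\,\Delta_V}}{T},\ \frac{m}{T^{2/3}}\right\}\right).
\]
\end{theorem}

For example, take $\Delta_E=\Delta_V=1$ and $T=\Theta(m)$. The bound for \fd{} is
$m^{2/3}$. Later work gives $m^{1/3}$~\cite{kp17}, or $(t/m)^2$ if the final graph
has bounded degree~\cite{kp20}. The optimum is $\min\{\sqrt{t/m},m^{1/3}\}$.

\paragraph{Contributions}
\begin{itemize}
\item We introduce \algo{} (Thm.~\ref{thm:algo}). Like \fd, it is tuned only by
$M$ and answers global and local queries at any time. Its estimator is unbiased,
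apart from a polynomially small probability of aborting. It needs memory
$\Ot(M_{\mathrm{ins}}+\sqrt{mt\Delta_V}/T)$, with no restriction on the deletions.
\item We prove that the minimum in Thm.~\ref{thm:main} is necessary for every
algorithm (Thm.~\ref{thm:lower}). The hard streams satisfy the hypothesis under
which \fd{} was analyzed.
\item Jayaram and Kallaugher~\cite{jk} asked whether their insertion-only bound
extends to streams with deletions whose length is linear in the final size. For
streams of simple graphs, the answer is yes if $\Delta_E$ bounds the intermediate
graphs too (Cor.~\ref{cor:conc}). It is no if $\Delta_E$ bounds only the final
graph (Thm.~\ref{thm:history}).
\end{itemize}

\paragraph{Paper organization}
Section~\ref{sec:prelims} defines the problem and Sect.~\ref{sec:relwork} reviews
earlier results. The algorithm is in Sect.~\ref{sec:algo}, and the lower bounds
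are in Sect.~\ref{sec:lower}, which ends with the limitations of our results.
Section~\ref{sec:concl} concludes. Three proofs are given in
Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelims}
We use the model of~\cite{triest}. The graph $G^{(0)}$ is empty, and $G^{(t)}$ is
obtained from $G^{(t-1)}$ by inserting an absent edge or deleting a present one.
The stream does not depend on the random bits of the algorithm. An integer $N$
bounds the stream length and the vertex identifiers, a word has $O(\log N)$ bits,
and $\Ot,\widetilde\Omega,\widetilde\Theta$ hide powers of $\log N$. At time $t$:
\begin{itemize}
\item $T$ is the number of triangles of $G^{(t)}$, $T_w$ is the number containing
the vertex $w$, and $\Delta_V=\max_wT_w$;
\item $m$, $\Delta_E$, and $D_w$ are the largest values, over
$G^{(1)},\dots,G^{(t)}$, of the number of edges, of the number of triangles on one
edge, and of the degree of $w$.
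\end{itemize}
In the notation of~\cite{triest}, $m=s^{(t)}+d^{(t)}$ is the number of current
edges plus the number of uncompensated deletions.

\emph{Problem definition.} Let $\mathfrak S(t,m,T,\Delta_E,\Delta_V)$ be the set of
streams, with $N=t^3$, for which these five quantities are at most the given
values. An algorithm is \emph{$\varepsilon$-accurate} on this set if, on each of
its streams, it returns the final triangle count within $\pm\varepsilon T$ with
probability at least $2/3$. \emph{Memory} always means a bound that holds at every
step of every execution. In lower bounds the algorithm may be non-uniform and is
not charged for its random bits.

\section{Related work}\label{sec:relwork}
We discuss only one-pass algorithms for arbitrary orders, summarized in
Table~\ref{tab}. The earlier papers measure $\Delta_E$ on the final graph alone.

Shin et al.~\cite{thinkd} improve the accuracy of \fd{} while keeping a uniform
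sample of edges. Kallaugher and Price~\cite{kp17} sample vertices and edges at
several scales, and use a preliminary estimate to choose a scale for each vertex.
Jayaram and Kallaugher~\cite{jk} sample vertices, sample edges at those vertices,
and wait for closing edges, with rates computed from $T$, $\Delta_E$, and
$\Delta_V$. Each level of \algo{} is a sampler of this kind.

Chakraborty et al.~\cite{forget} adapt this sampler to edge removals by storing
the closed triangles. They state a space bound of
$\Ot(M_{\mathrm{ins}}+T_{\max}/T)$, where $T_{\max}$ is the largest triangle count
along the stream. This is the \emph{expected} size of their sample at any one
time. Our hard streams have $T_{\max}=T$, so it cannot be turned into a fixed
memory bound.

Kallaugher and Price~\cite{kp20} use $\Ot(d^3t^2/T^2)$ space when the final graph
has maximum degree $d$, and they allow intermediate multigraphs. Kallaugher,
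Kapralov, and Price~\cite{kkp} prove that linear sketches need
$\Omega(m/T^{2/3})$ bits. We borrow from them the use of triangles with a planted
parity. The reductions from streaming to sketching in~\cite{lnw,jly} require
correctness on streams that are not simple graphs, so they do not apply here.

We use the following known results; see also the summary in~\cite{jk}.

\begin{fact}\label{fact:known}
Let $\varepsilon>0$ be a small enough constant, and let
$1\le\Delta_E\le\Delta_V\le T\le cm$.
\emph{(a)}~\cite{bov,kp17} Estimating the triangle count within $\pm\varepsilon T$
on insertion-only streams with these parameters needs $\Omega(M_{\mathrm{ins}})$
bits. \emph{(b)}~\cite{kp17} Given the parameters, a linear sketch of size
$\Ot(M_{\mathrm{ins}}+m/T^{2/3})$ gives such an estimate on streams with deletions.
\end{fact}

\begin{table}[ht]\centering\small
\begin{tabular}{lll}\toprule
Work & Space for constant accuracy & Remarks\\\midrule
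\cite{triest} & $m\Delta_E/T+m/T^{1/3}$ & more than $m/2$ edges remain\\
\cite{kp17} & $M_{\mathrm{ins}}+m/T^{2/3}$ & needs graph parameters\\
\cite{kp20} & $d^3t^2/T^2$ & needs graph parameters\\
\cite{jk} & $M_{\mathrm{ins}}$ & no deletions; needs graph parameters\\
\cite{forget} & $M_{\mathrm{ins}}+T_{\max}/T$ & expected size; needs graph parameters\\
\algo & $M_{\mathrm{ins}}+\sqrt{mt\Delta_V}/T$ & $\Delta_E$ measured over the stream\\
\bottomrule\end{tabular}
\caption{Upper bounds, without logarithmic factors.}\label{tab}
\end{table}

\section{Algorithm}\label{sec:algo}
A sampled vertex whose degree grows, however briefly, can exhaust the memory.
Such a vertex should be sampled with higher probability, and its edges with lower
probability. The same is true of a vertex in many triangles. \algo{} runs
logarithmically many such trade-offs, called levels. It picks the level for each
triangle by looking only at the levels below it, which keeps the estimate
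unbiased.

\paragraph{Parameters}
Let $H=\lceil\log_2N\rceil$ and $B=\lfloor M/(CH^3)\rfloor$ for a large constant
$C$. We assume $B\ge CH$. Let $p$ be the largest power of two not exceeding
$\min\{1,B/m\}$; it never increases over time. For each \emph{level}
$\ell=0,\dots,H$ put
\[
 q_\ell=2^{\ell-H},\qquad \pi_\ell=\min\{1,p/q_\ell\}.
\]
A $20H$-wise independent hash function $r$ maps vertices to uniform values in
$\{1,\dots,2^H\}/2^H$. The pair $(w,\ell)$ is \emph{active} if $r(w)\le\pi_\ell$.

\paragraph{Notation}
Each insertion of an edge creates two new \emph{arcs}, one owned by each endpoint,
which are \emph{live} until the edge is deleted. The \emph{hub} $w(\tau)$ of a
triangle $\tau$ is the common vertex of its two oldest edges. The corresponding
arcs of the hub, in order of insertion, are the \emph{first} and \emph{second} arc
of $\tau$. Let $\Theta_\tau$ be the largest number of triangles that either of
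these two edges has been in at one time. Then
$1\le\Theta_\tau\le\min\{\Delta_E,D_{w(\tau)}\}$.

\subsection{Sampling at all levels -- \algo}
We define the following data for every pair $(w,\ell)$. All coins and heights
are independent.
\begin{enumerate}
\item \emph{Sample.} Each arc flips a coin for level $\ell$, with heads
probability $q_\ell$. An arc is \emph{eligible} at level $\ell$ if it carries no
flag $j\le\ell-2$. The sample $\Sam_\ell(w)$ consists of the live eligible arcs of
$w$ whose coin is heads.
\item \emph{Flags.} After each update, for $j=0,\dots,H$ in this order, if
$|\Sam_j(w)|>3B$ then all live arcs of $w$ permanently receive flag $j$.
\item \emph{Lists.} When a triangle is formed with its first and second arc in
$\Sam_\ell(w)$, it becomes a \emph{candidate} of its first arc. It receives a
\emph{height}, which is at least $y$ with probability $2^{-y}$ for $y=0,1,\dots$.
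Each sampled arc has a \emph{bar}, initially $0$, and lists its surviving
candidates of height at least the bar. While the list has more than $H+3$ entries,
the bar is increased by one.
\end{enumerate}
Rule 3 is adaptive sampling~\cite{flajolet}. The algorithm stores only the data of
active pairs. With an arc of $\Sam_\ell(w)$ it keeps its insertion time, its flags
up to $\ell$, its bar, and its list. This suffices because the data of $(w,\ell)$
depend only on levels $0,\dots,\ell$ of $w$, and if $(w,\ell)$ is active then all
these levels have always been active. The algorithm aborts if it would exceed $M$
words. While $m\le B$, it also stores the whole graph and answers exactly.

\subsubsection{Estimation}
At query time, level $j$ \emph{fires} for a triangle $\tau$ if
\begin{itemize}
\item the first arc of $\tau$ has flag $j$, or
\item $q_j\ge p/2$ and some list of $(w(\tau),j)$ is nonempty.
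\end{itemize}
Let $\ell(\tau)=j+1$ for the smallest firing level $j<H$, and $\ell(\tau)=H$ if
there is none. Let $X_\ell(\tau)=2^y/q_\ell^2$ if $\tau$ is listed at level $\ell$
by an arc with bar $y$, and $X_\ell(\tau)=0$ otherwise. For a set $\cA$ of
triangles of $G^{(t)}$, the estimate of $|\cA|$ is
\[
 Y(\cA)=\sum_{\tau\in\cA}
 \frac{\mathbf 1\{(w(\tau),\ell(\tau))\text{ is active}\}}{\pi_{\ell(\tau)}}\,
 X_{\ell(\tau)}(\tau).
\]
Every nonzero term can be computed from the stored data. Taking all triangles, or
all triangles at a vertex, gives the global and local estimates.

\subsection{Analysis}
We analyze $Y$ for the execution with the abort rule removed.

\begin{theorem}\label{thm:algo}
\algo{} uses at most $M$ words and aborts with probability at most $N^{-5}$. For
every $t$ and every fixed set $\cA$ of triangles of $G^{(t)}$, we have
$\E[Y(\cA)]=|\cA|$ and
\[
 \Var[Y(\cA)]=\Ot\left(\frac mM\sum_{\tau\in\cA}\left(\Theta_\tau+
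 \min\left\{\frac mM,\ \sqrt{T_{w(\tau)}}+\frac{D_{w(\tau)}}M\right\}\right)\right).
\]
\end{theorem}

We need two lemmas, proved in App.~\ref{app:algo}. Write
$X_\ell(\cC)=\sum_{\tau\in\cC}X_\ell(\tau)$.

\begin{lemma}\label{lem:memory}
The abort probability is at most $N^{-5}$. If $D_wq_j\le B$, then flag $j$ is
issued at $w$ up to time $t$ with probability at most $N^{-10}$.
\end{lemma}

\begin{lemma}\label{lem:level}
Condition on the levels below $\ell$. Let $\cC$ be a set of triangles of $G^{(t)}$
with hub $w$ whose first arcs are eligible at level $\ell$. Then $X_\ell(\cC)$ has
mean $|\cC|$ and variance at most
$V_\ell(\cC)=\sum_{\tau\in\cC}(q_\ell^{-2}+7\Theta_\tau/q_\ell)$.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:algo}]
Assume $m>B$, so that $1/p=\Ot(m/M)$. The contributions of different hubs are
pairwise independent, so we may assume that $\cA$ is nonempty and that all its
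triangles have the same hub $w$.

\emph{Expectation.} Let $\cC_\ell=\{\tau\in\cA:\ell(\tau)=\ell\}$. This set is
determined by the levels below $\ell$, and its first arcs are eligible at level
$\ell$. We have $Y(\cA)-|\cA|=\sum_{\ell=1}^HU_\ell$, where
$U_\ell=\mathbf 1\{r(w)\le\pi_\ell\}X_\ell(\cC_\ell)/\pi_\ell-|\cC_\ell|$. The hash
is independent of the coins and heights. Hence Lemma~\ref{lem:level} gives
$\E[U_\ell]=0$ and
\begin{equation}\label{eq:two}
 \E[U_\ell^2]\le\frac{\E[V_\ell(\cC_\ell)]}{\pi_\ell}
 +\Bigl(\frac1{\pi_\ell}-1\Bigr)\E\bigl[|\cC_\ell|^2\bigr].
\end{equation}

\emph{Variance.} Put $R=\min\{1/p,\sqrt{T_w}+D_w/B\}\ge1$ and $q=q_\ell$. Since
$\Var[Y]\le H\sum_\ell\E[U_\ell^2]$, it suffices to show that both terms
of~\eqref{eq:two} are $O(p^{-1}\sum_{\tau\in\cA}(\Theta_\tau+R))$.

Consider the first term. If $q<p$, then $\pi_\ell=1$ and $\ell(\tau)=\ell$ requires
flag $\ell-1$. As $D_wq\le mp\le B$, this has probability at most $N^{-10}$, and
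the term is $O(|\cA|)$. If $q\ge p$, then $\pi_\ell q=p$ and the term is at most
\[
 \frac1p\sum_{\tau\in\cA}\Bigl(7\Theta_\tau+\frac{\Pr(\ell(\tau)=\ell)}q\Bigr).
\]
This is enough when $1/q\le R$. Otherwise $\ell<H$ and
$R=\sqrt{T_w}+D_w/B<1/q$. Level $\ell-1$ then fires with probability at most
$N^{-10}+T_wq^2$, so $\Pr(\ell(\tau)=\ell)/q\le1+\sqrt{T_w}\le2R$.

The second term vanishes unless $q\ge2p$. In that case $\ell\ge2$ and
$q_{\ell-2}\ge p/2$, so $\cC_\ell$ is empty unless all lists of $(w,\ell-2)$ are
empty. Let $\mathcal E\supseteq\cC_\ell$ be the set of triangles of $\cA$ whose
first arcs are eligible at level $\ell-2$. Chebyshev's inequality, applied
conditionally on the levels below $\ell-2$, gives
\[
 \E\bigl[|\cC_\ell|^2\bigr]\le
 \E\bigl[|\mathcal E|^2\,\mathbf 1\{X_{\ell-2}(\mathcal E)=0\}\bigr]
 \le\sum_{\tau\in\cA}\Bigl(\frac{16}{q^2}+\frac{28\Theta_\tau}q\Bigr).
\]
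Also $|\cC_\ell|^2\le|\cA|T_w$. The second term is therefore at most
$p^{-1}\sum_\tau(28\Theta_\tau+\min\{qT_w,16/q\})$. Finally,
$\min\{qT_w,16/q\}\le\min\{4\sqrt{T_w},16/p\}\le16R$.
\end{proof}

\subsubsection{Concentration}
\begin{corollary}\label{cor:conc}
Let $T>0$ and $\varepsilon,\delta\in(0,1/2)$. The median of $O(\log\frac1\delta)$
independent copies of \algo{} is within $\pm\varepsilon T$ of $T$ with probability
at least $1-\delta$ if each copy has memory
\[
 \Ot\left(1+\frac{m(\Delta_E+\sqrt{\Delta_V})}{\varepsilon^2T}
 +\frac{\sqrt{mt\Delta_V}}{\varepsilon T}\right).
\]
Memory $\Ot(1+mt\Delta_V/(\varepsilon T)^2)$ per copy also suffices, whatever
$\Delta_E$ is.
\end{corollary}

\begin{proof}
We have $\sum_\tau D_{w(\tau)}\le\Delta_V\sum_wD_w\le2t\Delta_V$. So the variance
of the global estimate is
\begin{equation}\label{eq:var}
 \Ot\bigl(mT(\Delta_E+\sqrt{\Delta_V})/M+mt\Delta_V/M^2\bigr).
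\end{equation}
As $\Theta_\tau$ and $\sqrt{T_{w(\tau)}}$ are at most $D_{w(\tau)}$, it is also
$\Ot(mt\Delta_V/M)$. Apply Chebyshev's inequality to each copy and a Chernoff
bound to the median.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Let $c>0$ be a small enough constant, $1\le\Delta_V\le T\le cm$, $m\le t$, and
$1/(c\sqrt T)\le\varepsilon\le c$. An algorithm that is $\varepsilon$-accurate on
$\mathfrak S(t,m,T,1,\Delta_V)$ needs
\[
 \widetilde\Omega\left(\min\left\{\frac{\sqrt{mt\Delta_V}}{\varepsilon T},\
 \frac m{(\varepsilon T)^{2/3}}\right\}\right)
\]
bits. This holds even if no edge is inserted twice, no edge of a triangle is ever
deleted, and the final graph has the most edges.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We hide the triangles among random noise edges of logarithmically many
different ages.
\item We show that a small memory cannot tell apart two consecutive ages of a
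typical edge. An insertion can thus be moved, step by step, to the start of the
stream, where it is lost among noise that is never deleted.
\item We show that the resulting losses multiply over the three edges of a
triangle, and add them up over the triangles.
\end{enumerate}

\subsection{The hard stream}
Let $\Delta=\lceil\Delta_V/4\rceil$. Let $k=2^h$ be the largest power of two not
exceeding $\min\{2t/m,T/\Delta\}$, so that $h\ge1$. Put
\[
 g=\lfloor T/(k\Delta)\rfloor,\qquad T_0=kg\Delta\in[T/2,T],\qquad
 n=\frac m{60(h+2)}.
\]
Take a complete binary tree with $k$ leaves, and give each leaf $g$ vertices of
its own, called hubs. Let $U$ and $V$ be two further sets of
$\lfloor t^3/4\rfloor$ vertices.

\paragraph{Noise}
An \emph{item} is an edge together with a leaf, its \emph{destination}. There are
three \emph{channels}. Items of channel 1 join a hub to $U$, items of channel 2
join a hub to $V$, and their destination is the leaf of the hub. Items of channel
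3 join $U$ to $V$ and may have any destination. For a node $J$, let $\Omega_i(J)$
be the set of items of channel $i$ with destination in the subtree of $J$, and let
$\mu_{i,J}=n/|\Omega_i(J)|$.

We draw multisets $F_{i,J}$ on $\Omega_i(J)$, with all multiplicities independent
and Poisson. Their mean is $\mu_{i,J}$ at the root and $\mu_{i,J}/2$ at the other
nodes. The \emph{permanent noise} $Q_i$ is an independent copy of
$F_{i,\mathrm{root}}$. The \emph{pool} $P_{i,J}$ is the restriction to
$\Omega_i(J)$ of the sum of $F_{i,J'}$ over $J$ and its ancestors $J'$. Its
multiplicities have mean $\mu_{i,J}$. Below the root,
$P_{i,J}=I_{i,J}+F_{i,J}$, where the inherited part $I_{i,J}$ and the fresh part
$F_{i,J}$ are independent and identically distributed.

\paragraph{Planted edges}
Each hub $w$ has $\Delta$ \emph{slots}. A slot $\tau$ independently draws uniform
vertices $u\in U$ and $v\in V$, and signs $x^1_\tau,x^2_\tau,x^3_\tau\in\{\pm1\}$
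with probability $(1+\eta\theta_\tau)/8$. Here
$\theta_\tau=x^1_\tau x^2_\tau x^3_\tau$ and $\eta\in[0,1/2]$ is a parameter. The
slot has items $e_1=wu$, $e_2=wv$, $e_3=uv$, all with destination the leaf of $w$.
The edge $e_i$ is \emph{planted} if $x^i_\tau=1$.

\paragraph{Order}
Traverse the tree depth-first. On entering a node $J$, output three
\emph{segments} of insertions, for $i=1,2,3$ in this order. Segment $i$ lists the
edges of $F_{i,J}$, together with those of $Q_i$ at the root, and with the leaf's
planted edges of channel $i$ at a leaf. Each segment is sorted and does not show
destinations. On leaving a leaf $b$, delete the edges of $P_{1,b}$, $P_{2,b}$, and
$P_{3,b}$ in sorted order. At the end, insert a fixed matching of
$\lfloor m/2\rfloor$ edges on new vertices.

The noise inserted along one root-to-leaf path has mean at most $m/20$, and the
total noise has mean at most $t/15$. Since $c$ is small, $m$ is large, and with
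probability at least $0.99$ the following all hold:
\begin{itemize}
\item at most $m/4$ noise edges are present at any time;
\item at most $t/8$ noise edges are inserted in total;
\item the vertices of $U\cup V$ drawn for different noise items and slots are
distinct.
\end{itemize}
The stream is then legal and satisfies all the restrictions in
Thm.~\ref{thm:lower}. Its triangles are the slots with three planted edges.

\subsection{Reduction to one inequality}
Consider a deterministic algorithm with at most $2^S$ states and output
$\phi\in\{0,1\}$, extended arbitrarily to illegal streams. Put $\rho=h^3S/n$.

\begin{lemma}\label{lem:key}
Fix the vertices and signs of any set of slots. Let the other slots, called
\emph{free}, have uniform signs. Then
$\bigl|\E\bigl[\phi\sum_{\tau\text{ free}}\theta_\tau\bigr]\bigr|
=O\bigl(\rho\sqrt{Tg}+T\rho^{3/2}\bigr)$.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:lower}]
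The number of slots with three planted edges is binomial with mean
$T_0(1+\eta)/8$. The means for $\eta=0$ and $\eta=64\varepsilon$ differ by at least
$4\varepsilon T$, and the standard deviations are at most
$\sqrt T\le c\varepsilon T$. Add a clock of $O(\log t)$ bits to an accurate
algorithm, threshold its output, and fix its random bits. This gives $\phi$ such
that $f(\eta)=\E_\eta[\phi]$ satisfies $f(64\varepsilon)-f(0)\ge1/4$.

A slot can be generated by making it free with probability $1-\eta$, and
conditioning it on $\theta_\tau=1$ otherwise. Differentiating the product of the
sign probabilities gives
$f'(\eta)=(1-\eta)^{-1}\E_\eta[\phi\sum_{\tau\text{ free}}\theta_\tau]$. So
Lemma~\ref{lem:key} yields
\[
 \rho=\Omega\bigl(\min\{1/(\varepsilon\sqrt{Tg}),\ (\varepsilon T)^{-2/3}\}\bigr).
\]
If $k\ge t/m$, then $g\le Tm/(t\Delta)$. Otherwise $g=1$ and the minimum is its
second term. In both cases $S=\rho n/h^3$ satisfies the claimed bound.
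\end{proof}

\subsection{The view from a leaf}\label{sec:view}
In this subsection and the next, the planted edges are an arbitrary \emph{fixed}
collection $\Pi$, so only the noise is random. Let $Z_J$ be the list of states
just before and just after each segment of $J$ and of its ancestors. It takes at
most $2^{6(h+1)S}$ values.

Fix a leaf $b$ with path $J_0,\dots,J_h=b$ from the root. Let
$\mathbf X_i=(Q_i,F_{i,J_0},\dots,F_{i,J_h})$. Let $O_i$ be the part of
$\sum_jF_{i,J_j}$ with destination other than $b$. The \emph{view} $\omega$
consists of $Z_b$, $O_1$, $O_2$, $O_3$, and the noise of all nodes off the path.
It does not reveal where on the path an item of $O_i$ was inserted.

The updates between the segments of the path are determined by $\omega$. The
updates after them are determined by $\omega$ and the three pools $P_{i,b}$. This
has two consequences.
\begin{itemize}
\item[(V1)] The output is a function of $(\omega,P_{1,b},P_{2,b},P_{3,b})$.
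\item[(V2)] Given $\omega$, the $\mathbf X_i$ are independent. The law of
$\mathbf X_i$ is its prior law, conditioned on $O_i$ and on each path segment of
channel $i$ causing the state transition recorded in $Z_b$.
\end{itemize}
For $e\in\Omega_i(b)$ define two measures on multisets $y$:
\[
 \nu_i(y)=\Pr(P_{i,b}=y\mid\omega),\qquad
 \nu_i^e(y)=\frac2{\mu_{i,b}}\,
 \E\bigl[F_{i,b}(e)\,\mathbf 1\{P_{i,b}=y+e\}\bigm|\omega\bigr].
\]
A Poisson multiset satisfies $\E[F(e)\psi(F)]=\E[F(e)]\,\E[\psi(F+e)]$ for every
$\psi\ge0$. Together with (V2), this gives a third property.
\begin{itemize}
\item[(V3)] If we plant one more edge $e_i$ at $b$ for each $i$ in a set
$A\subseteq\{1,2,3\}$, then the view and pools take the value
$(\omega,y_1,y_2,y_3)$ with probability
$\Pr(\omega)\prod_{i\in A}\nu_i^{e_i}(y_i)\prod_{i\notin A}\nu_i(y_i)$.
\end{itemize}
Let $\mathrm{dist}(\nu,\nu')=\|\sqrt\nu-\sqrt{\nu'}\|_2$. We put
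\[
 d_i(e)=\mathrm{dist}(\nu_i^e,\nu_i),\qquad
 L_i(e)=\sum_y\nu_i^e(y)=\frac2{\mu_{i,b}}\E[F_{i,b}(e)\mid\omega].
\]
Let $\omega^-$ be the view without its last state. The functions
$d_1,d_2,L_1,L_2$ depend only on $\omega^-$. Since $F_{3,b}$ is independent of
$\omega^-$,
\begin{equation}\label{eq:last}
 \E[L_3(e)\mid\omega^-]=1 .
\end{equation}

\subsection{Moving an insertion back in time}
We use a standard entropy bound.

\begin{fact}\label{fact:ent}
Let $W_e$ be independent random variables, and let $\mathcal E$ be an event of
probability $\exp(-\lambda)$. \emph{(a)} If each $W_e$ is Poisson with mean $\mu$,
then $\mu\sum_e(\sqrt{\E[W_e\mid\mathcal E]/\mu}-1)^2\le\lambda$. \emph{(b)} If
$W_e$ is a sum of $n_e$ independent uniform signs, then
$\sum_e\E[W_e\mid\mathcal E]^2/n_e\le2\lambda$.
\end{fact}

Indeed, the Kullback--Leibler divergences of the conditioned marginals from their
priors sum to at most $\lambda$. A law with mean $z\mu$ has divergence at least
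$\mu(z\ln z-z+1)\ge\mu(\sqrt z-1)^2$ from the Poisson law. A law with mean $s$ has
divergence at least $s^2/(2n_e)$ from a sum of $n_e$ signs. Here and below,
$0/0=0$.

\paragraph{Scores}
We define a function $\sigma_{i,J}\ge0$ on $\Omega_i(J)$. At the root, let
$\Xi_{i,J}$ be all the noise except $Q_i$, and put
\[
 \sigma_{i,J}(e)=\Bigl(\sqrt{\E[Q_i(e)\mid\Xi_{i,J},Z_J]/\mu_{i,J}}-1\Bigr)^2 .
\]
At any other node, let $\Xi_{i,J}$ be all the noise, except that it does not say at
which nodes the items of $P_{i,J}$ were inserted. Given $\Xi_{i,J}$, each of these
items is fresh or inherited according to an independent fair coin. Put
\[
 s_{i,J}(e)=\E[F_{i,J}(e)-I_{i,J}(e)\mid\Xi_{i,J},Z_J],\qquad
 \sigma_{i,J}(e)=\frac{2\,s_{i,J}(e)^2}{\mu_{i,J}\,P_{i,J}(e)} .
\]
In both cases, for any leaf $b$ under $J$, the pair $(\Xi_{i,J},Z_J)$ determines
$\omega$ and $P_{i,b}$. Also, $\sigma_{i,J}$ is a function of $Z_J$ and
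$\mathbf X_i$, because the hidden data affect only path segments of channel $i$.

Let $\Lambda$ be the largest of the $O(k)$ random variables
$-\ln\Pr(Z_J\mid\Xi_{i,J})$ and $\lambda_{i,b}$. Here $\lambda_{i,b}$ is minus the
logarithm of the probability of the state after segment $i$ of $b$, given the
state before it. Each of these variables exceeds $6(h+1)S+z$ with probability at
most $\exp(-z)$. Hence $\E[\Lambda^2]=O(h^2S^2)$. Fact~\ref{fact:ent} and (V2) give
\begin{equation}\label{eq:avg}
 \avg_{e\in\Omega_i(J)}\sigma_{i,J}(e)\le\frac{4\Lambda}n,\qquad
 \avg_{e\in\Omega_i(b)}\bigl(\sqrt{L_i(e)}-1\bigr)^2\le\frac{2\lambda_{i,b}}n .
\end{equation}

\begin{lemma}\label{lem:move}
For $e\in\Omega_i(b)$ we have
$d_i(e)^2\le(h+1)\sum_{j=0}^h\E[\sigma_{i,J_j}(e)\mid\omega]$.
\end{lemma}

\begin{proof}
Drop the index $i$, write $j$ for $J_j$, and let $\chi_y=\mathbf 1\{P_b=y+e\}$.
Define
\[
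 \alpha_j(y)=\frac{\E[P_j(e)\chi_y\mid\omega]}{\mu_j}\quad(j\ge0),\qquad
 \gamma_j(y)=\frac{2\,\E[F_j(e)\chi_y\mid\omega]}{\mu_j}\quad(j\ge1).
\]
We have $I_j(e)=P_{j-1}(e)$ and $\mu_j=2\mu_{j-1}$, so
$\alpha_j=(\alpha_{j-1}+\gamma_j)/2$. Thus
$\mathrm{dist}(\alpha_{j-1},\alpha_j)\le\mathrm{dist}(\alpha_{j-1},\gamma_j)$.
Since $\gamma_h=\nu^e$,
\[
 d(e)\le\mathrm{dist}(\nu,\alpha_0)+\sum_{j=1}^h\mathrm{dist}(\alpha_{j-1},\gamma_j).
\]
It suffices to bound the square of the $j$-th distance by
$\E[\sigma_j(e)\mid\omega]$, for $j=0,\dots,h$.

Let $j\ge1$. The pair $(\Xi_j,Z_j)$ determines $\omega$ and $\chi_y$. So the tower
property and Cauchy--Schwarz give
\[
 \bigl(\sqrt{\gamma_j(y)}-\sqrt{\alpha_{j-1}(y)}\bigr)^2
 \le\frac{(\gamma_j(y)-\alpha_{j-1}(y))^2}{\gamma_j(y)+\alpha_{j-1}(y)}
 =\frac2{\mu_j}\,\frac{\E[s_j(e)\chi_y\mid\omega]^2}{\E[P_j(e)\chi_y\mid\omega]}
 \le\E[\sigma_j(e)\chi_y\mid\omega].
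\]
Now sum over $y$.

For $j=0$, adding $e$ to $F_0$ and adding $e$ to $Q$ produce the same view. The
Poisson identity therefore gives
\[
 \alpha_0(y)=\E[Q(e)\mathbf 1\{P_b=y\}\mid\omega]/\mu_0
 =\E[z\,\mathbf 1\{P_b=y\}\mid\omega],\qquad z=\E[Q(e)\mid\Xi_0,Z_0]/\mu_0 .
\]
The function $(\sqrt z-1)^2$ is convex, so Jensen's inequality gives
$\mathrm{dist}(\nu,\alpha_0)^2\le\E[\sigma_0(e)\mid\omega]$.
\end{proof}

For a hub $w$ of $b$, let $e_1,e_2,e_3$ be the items of a slot at $w$ with uniform
$u$ and $v$. Define the following functions of $\omega$:
\[
 a_i(w)=\E_{u,v}[d_i(e_i)^2],\qquad
 \kappa_i(w)=\E_{u,v}\bigl[d_i(e_i)^2\,\mathbf 1\{L_i(e_i)>4\}\bigr].
\]

\begin{lemma}\label{lem:averages}
For every $\Pi$, with averages taken over all $kg$ hubs,
\[
 \avg_w\E[a_2]=O(\rho),\qquad
 \avg_w\E[\kappa_1a_2+a_1\kappa_2]=O(g\rho^2),\qquad
 \avg_w\E[a_1a_3]=O(\rho^2).
\]
\end{lemma}

\begin{proof}
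For a node $J$ of depth at least $j$, let $\bar\sigma_{i,j}(J)$ be the average
over $\Omega_i(J)$ of the score of the depth-$j$ node on the path to $J$.
By~\eqref{eq:avg}, the average of $\bar\sigma_{i,j}(J)$ over all nodes $J$ of one
depth is at most $4\Lambda/n$. With Lemma~\ref{lem:move}, this gives
$\avg_w\E[a_2]\le4(h+1)^2\E[\Lambda]/n=O(\rho)$.

If $L_i>4$, then $d_i^2\le1+L_i\le5(\sqrt{L_i}-1)^2$. A hub owns a fraction $1/g$
of $\Omega_1(b)$ and of $\Omega_2(b)$, so~\eqref{eq:avg} gives
$\kappa_i\le10g\lambda_{i,b}/n$ for $i=1,2$. As $\lambda_{1,b}\le\Lambda$ is a
function of $\omega$, the same averaging gives
$\avg_w\E[\kappa_1a_2]\le40g(h+1)^2\E[\Lambda^2]/n^2$. The term $a_1\kappa_2$ is
symmetric.

For the last bound, (V2) makes the scores of channels 1 and 3 independent given
$\omega$. So Lemma~\ref{lem:move} gives
\[
 \avg_w\E[a_1a_3]\le(h+1)^2\sum_{j,j'=0}^h
 \avg_b\E[\bar\sigma_{1,j}(b)\,\bar\sigma_{3,j'}(b)].
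\]
Fix $j$, $j'$, and a node $J$ of depth $\max\{j,j'\}$. Take a permutation of the
leaves under $J$, and apply it to the destinations of the channel-3 noise inserted
at $J$ and at its ancestors. This preserves the law of the noise. It does not
change the stream up to the end of the segments of $J$, because destinations are
not shown and no affected item has been deleted yet. Hence it fixes the values
$\bar\sigma_{1,j}(b)$ and permutes the values $\bar\sigma_{3,j'}(b)$, for $b$ under
$J$. It follows that
\[
 \avg_{b\text{ under }J}\E[\bar\sigma_{1,j}(b)\,\bar\sigma_{3,j'}(b)]
 =\E[\bar\sigma_{1,j}(J)\,\bar\sigma_{3,j'}(J)].
\]
One factor on the right is the average of a score of $J$ itself, so it is at most
$4\Lambda/n$. The average of the other factor over $J$ is also at most
$4\Lambda/n$. The total is at most $16(h+1)^4\E[\Lambda^2]/n^2=O(\rho^2)$.
\end{proof}

\subsection{Combining the three channels}
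\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take a free slot $\tau$ at a hub $w$ of a leaf $b$. Condition on the other slots,
and apply Sect.~\ref{sec:view} to their planted edges $\Pi_{-\tau}$. By (V3), given
$u$ and $v$, the view and pools have law
$\Pr(\omega)\prod_i\frac12(\nu_i^{e_i}+\nu_i)(y_i)$. Given these as well, the signs
$x^i_\tau$ are independent, with means
\[
 \beta_i=\frac{\nu_i^{e_i}(y_i)-\nu_i(y_i)}{\nu_i^{e_i}(y_i)+\nu_i(y_i)}.
\]
Call $\tau$ \emph{exposed} if $L_1(e_1)>4$ or $L_2(e_2)>4$. Put
$\xi_\tau=\beta_1\beta_2\mathbf 1\{\tau\text{ exposed}\}$ and
$\zeta_\tau=\beta_1\beta_2\beta_3\mathbf 1\{\tau\text{ not exposed}\}$. By (V1),
\begin{equation}\label{eq:split}
 \E[\phi\,\theta_\tau]=\E[\phi\,\zeta_\tau]+\E[\phi\,\xi_\tau x^3_\tau].
\end{equation}
Factoring $\nu^e-\nu=(\sqrt{\nu^e}-\sqrt\nu)(\sqrt{\nu^e}+\sqrt\nu)$ gives
\[
 \sum_{y_i}|\beta_i|\,\frac{\nu_i^{e_i}+\nu_i}2\le d_i\sqrt{\frac{1+L_i}2},\qquad
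 \sum_{y_i}\beta_i^2\,\frac{\nu_i^{e_i}+\nu_i}2\le d_i^2 .
\]
On the right-hand sides of the next two displays, $\omega$ has its law under
$\Pi_{-\tau}$, and $u,v$ are uniform and independent of it. Since $d_1$ does not
depend on $v$, nor $d_2$ on $u$, Cauchy--Schwarz and~\eqref{eq:last} give
\begin{align*}
 \E[|\zeta_\tau|\mid\Pi_{-\tau}]
 &\le\tfrac52\,\E\Bigl[d_1d_2d_3\sqrt{\tfrac{1+L_3}2}\Bigr]\\
 &\le\tfrac52\sqrt{\E[a_1d_3^2]\;
 \E\Bigl[\frac{d_1^2d_2^2}{a_1}\cdot\frac{1+L_3}2\Bigr]}
 \le\tfrac52\sqrt{\E[a_1a_3]\,\E[a_2]},
\end{align*}
and
\[
 \E[\xi_\tau^2\mid\Pi_{-\tau}]
 \le\E\Bigl[d_1^2d_2^2\,\mathbf 1\{\tau\text{ exposed}\}\frac{1+L_3}2\Bigr]
 \le\E[\kappa_1a_2+a_1\kappa_2].
\]
Both bounds have the form $\Psi_w(\Pi_{-\tau})$ with $\Psi_w\ge0$. Let $\Pi$ now
denote the planted edges of all slots. With probability $1/8$, independently of
the other slots, $\tau$ plants nothing. Hence
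$\E[\Psi_w(\Pi_{-\tau})]\le8\,\E[\Psi_w(\Pi)]$. Every hub has $\Delta$ slots, so
Lemma~\ref{lem:averages} and Cauchy--Schwarz give
\[
 \sum_{\tau\text{ free}}\E[|\zeta_\tau|]=O(T\rho^{3/2}),\qquad
 \sum_{\tau\text{ free}}\E[\xi_\tau^2]=O(Tg\rho^2).
\]
By (V2), $\xi_\tau$ does not depend on any sign $x^3_{\tau'}$ of the same or of a
later leaf. For distinct free slots $\tau$ and $\tau'$, with the leaf of $\tau'$
not earlier than that of $\tau$, the uniform sign $x^3_{\tau'}$ is therefore
independent of $(\xi_\tau,\xi_{\tau'},x^3_\tau)$. So the variables
$\xi_\tau x^3_\tau$ are orthogonal, and
$\E[|\sum_\tau\xi_\tau x^3_\tau|]=O(\rho\sqrt{Tg})$. Summing~\eqref{eq:split} over
the free slots proves the lemma.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
For the upper bound, use the better of \algo, through~\eqref{eq:var}, and
Fact~\ref{fact:known}(b). For the lower bound, use Fact~\ref{fact:known}(a) and
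Thm.~\ref{thm:lower}. The latter applies unless $T=O(1)$, and in that case
$m/T^{2/3}=O(M_{\mathrm{ins}})$.
\end{proof}

\subsection{Discussion}
\paragraph{On the definition of $\Delta_E$}
Theorem~\ref{thm:main} is false if $\Delta_E$ refers only to the final graph.
The following result is proved in App.~\ref{app:history}.

\begin{theorem}\label{thm:history}
Let $T_*\le T\le\sqrt m/8$, where $T_*$ is a large constant. Consider streams of at
most $m$ updates whose final graph has at least $m/2$ edges and at most $T$
triangles, all vertex-disjoint. Estimating the final count within $\pm T/10$ with
probability $2/3$ needs $m^{1-o(1)}/T^{2/3}$ bits.
\end{theorem}

Without deletions, $\Ot(m/T)$ bits suffice for these graphs. Thus, when $\Delta_E$
is measured only at the end, the sketch of~\cite{kp17} is nearly optimal in two
ranges: for $T\le\sqrt m/8$ by Thm.~\ref{thm:history}, and for
$t\ge mT^{2/3}/\Delta_V$ by Thm.~\ref{thm:lower}. In the remaining range, the second
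bound of Cor.~\ref{cor:conc} can beat the sketch, and we do not know the optimum
for that variant.

\paragraph{On the limits of the analysis}
Theorem~\ref{thm:main} assumes constant accuracy and $T\le cm$. We have not
determined the full dependence on $\varepsilon$. For the longest streams the upper
bound is the sketch of~\cite{kp17}, which needs the graph parameters. The variance
bound for \algo{} charges for triangles that once shared an edge with a current
one, so it is not smaller than that of \fd{} on every stream. We have not optimized
the logarithmic factors or the update time, and we report no experiments.

\section{Conclusions}\label{sec:concl}
With fixed memory, past deletions have a cost even if they never touched a
triangle and the graph was never larger than it is now. This cost grows as the
square root of the stream length until it reaches that of linear sketching. Up to
that point, \algo{} attains the optimum, within polylogarithmic factors, given
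only its memory size.

\appendix
\section{Additional theoretical results}\label{sec:app}
\subsection{Theoretical results for \algo}\label{app:algo}
\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Fix a time, and let $n_\ell$ be the number of live arcs of $w$ eligible at level
$\ell$. Given the lower levels, $|\Sam_\ell(w)|$ is binomial with mean
$n_\ell q_\ell$. By Chernoff bounds,
\[
 n_\ell q_\ell/2-B\le|\Sam_\ell(w)|\le2n_\ell q_\ell+B
\]
except with probability $2\exp(-B/3)\le N^{-20}$. A union bound over time proves
the claim on flags. Similarly, $\sum_w|\Sam_\ell(w)|\le4mq_\ell+B$ except with
probability $N^{-20}$. Fix coins for which these inequalities hold at all times,
vertices, and levels.

If $\ell\ge2$ and $\Sam_\ell(w)$ is nonempty, then $|\Sam_{\ell-2}(w)|\le3B$ by rule
2. Hence $n_\ell q_\ell\le4n_{\ell-2}q_{\ell-2}\le32B$. For $\ell\le1$ we have
$n_\ell q_\ell\le2$. So $|\Sam_\ell(w)|\le65B$ in all cases.

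Put $K=20H$. The variables
$W_w=\mathbf 1\{r(w)\le\pi_\ell\}|\Sam_\ell(w)|/(65B)$ lie in $[0,1]$ and are
$K$-wise independent. Their means sum to at most $(4mp+B)/(65B)\le1$. So their
$K$-th elementary symmetric polynomial has mean at most $1/K!$, and it is at least
$1$ when $\sum_wW_w\ge K$. By Markov's inequality, level $\ell$ stores $O(BH)$ arcs
except with probability $1/K!$.

At most $N^2$ triangles are ever formed, so all heights are at most $20H$ except
with probability $N^{-10}$. Each stored arc then takes $O(H)$ words. The total is
$O(BH^3)$ words, which is at most $M$ for large $C$. A union bound over times,
vertices, and levels completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Write $q=q_\ell$. If an arc is eligible, then no younger arc of $w$ has received a
flag $j\le\ell-2$. So the candidates of a sampled arc are the triangles that have
it as first arc and whose second arc has heads.

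We use the conditioning argument of priority sampling~\cite{dlt}. Suppose both arcs
of $\tau$ have heads. Let $y_\tau$ be the bar that the first arc would have now if
$\tau$ had infinite height. The real and modified executions agree as long as the
bar does not exceed the real height of $\tau$. Thus $\tau$ is listed if and only if
its height is at least $y_\tau$, and then the bar equals $y_\tau$. Since $y_\tau$
does not depend on that height, given the coins and all other heights,
\[
 \E[X_\ell(\tau)]=q^{-2},\qquad \E[X_\ell(\tau)^2]=2^{y_\tau}q^{-4}.
\]
In particular, $X_\ell(\tau)$ has unconditional mean $1$. Giving infinite height to
two distinct triangles shows in the same way that $X_\ell(\tau)X_\ell(\tau')$ has
mean $q^{-4}$ when all their arcs have heads. Their covariance is therefore $0$ if
they share no arc, and at most $1/q$ otherwise. At most $2\Theta_\tau$ triangles
share an arc with $\tau$.

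It remains to show that $\E[2^{y_\tau}]\le1+5q\Theta_\tau$, given heads on both
arcs of $\tau$. If $y_\tau>y$, then at some time the first arc had at least $H+3$
other surviving candidates of height at least $y$. Triangles present at the same
time with the same first arc have distinct second arcs, and at most one of these
is the second arc of $\tau$. For $z=q\Theta_\tau2^{-y}\le1/2$, this gives
$\Pr(y_\tau>y)\le Nz^{H+2}\le z^2$. Therefore
\[
 \E[2^{y_\tau}]=1+\sum_{y\ge0}2^y\Pr(y_\tau>y)\le1+4q\Theta_\tau+q\Theta_\tau .
 \qedhere
\]
\end{proof}

\subsection{Theoretical results for short streams}\label{app:history}
We combine the argument of~\cite{kkp} with a Ruzsa--Szemer\'edi graph~\cite{rs}
built on a Salem--Spencer set~\cite{ss}. Hiding an instance in a random graph whose
other edges are later deleted is an idea used by Dark and Konrad~\cite{dk}.

\begin{proof}[Proof of Thm.~\ref{thm:history}]
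Let $q$ be the largest integer with $(2q)^q\le\sqrt m/8$. Take three copies of
$\mathbb Z_{2q}^q$, and let $\cR$ be the set of triangles $(x,x+d,x+2d)$, where $d$
is a permutation of $(0,\dots,q-1)$. Then $|\cR|=(2q)^qq!=m^{1-o(1)}$. These
triangles are edge-disjoint. Their union has no other triangle: a congruence
$d+d'\equiv2d''$ holds over the integers, and then equal Euclidean norms force
$d=d'=d''$. Translations and coordinate permutations act transitively on $\cR$.

Fix $\tau_0\in\cR$. In every other triangle of $\cR$, give each corner an
independent fair bit, and \emph{keep} the edges whose two corners have different
bits. No such triangle keeps all its edges. Replace $\tau_0$ by $T$ disjoint
copies, the \emph{slots}, whose edges are kept. Each copy of a vertex inherits the
other kept edges of the original. The only triangles of the kept graph are the
slots. Label the three parts by independent uniform permutations.

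Give a uniform sign to every pair of vertices in different parts, subject to a
prescribed product $\theta$ on each slot. The stream inserts the pairs of sign
$+1$ in three segments, one for each pair of parts. It then deletes the inserted
pairs that are not kept, and inserts $\lceil m/2\rceil$ isolated edges. Each part
has at most $\sqrt m/4$ vertices, so the length is at most $m$. The final count is
$0$ if all products are $-1$, and binomial with mean $T/4$ if all are $+1$. An
accurate algorithm thus gives a deterministic one, with $2^S$ states, that
distinguishes these cases with advantage $1/4$.

Change the products one slot at a time. For a slot $\tau$, condition on the labels
of the vertices of the other slots and on the signs of all pairs touching them. In
the even mixture of the two consecutive distributions, the remaining signs are
uniform and independent of the labels and corner bits. Let $Z$ list the states
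after the three segments. Given $Z$, the three sign vectors are independent, and
the $i$-th is conditioned on an event of probability $\exp(-\lambda_i)$. As before,
$\Pr(\lambda_i>S+z)\le\exp(-z)$.

Let $K_i$ be the set of remaining kept pairs of segment $i$. For $e\in K_i$, let
$\beta_i(e)$ be the mean of the sign of $e$ given $Z$, the labels, the corner bits,
and the signs outside $K_1\cup K_2\cup K_3$. These data determine the output. So
the step changes the acceptance probability by at most
$2\,\E[|\beta_1\beta_2\beta_3|]$, with each $\beta_i$ evaluated at the edge of
$\tau$.

Group the labels and corner bits by part. Given $Z$ and the signs, each $\beta_i$
depends on only two of these three independent groups. Apply Cauchy--Schwarz
twice, and then average over the independent sign vectors using Jensen's
inequality. This gives
\[
 \E[|\beta_1\beta_2\beta_3|\mid Z]\le\prod_{i=1}^3\E[\beta_i^2\mid Z]^{1/2}.
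\]
The set $K_i$ contains the edge of $\tau$, and contains the corresponding edge of
every other triangle of $\cR$ independently with probability $1/2$. By
transitivity, $\E[\beta_i^2\mid Z]$ does not change if $\tau_0$ is chosen uniformly
from $\cR$. So it equals $\frac2{|\cR|}\E[\sum_{e\in K}\beta_i(e)^2\mid Z]$,
computed with a uniformly random subset $K$ of these $|\cR|$ edges in place of
$K_i$. By the chain rule, the signs in $K$, given $Z$ and the other signs, have
expected divergence at most $\lambda_i$ from uniform. As in
Fact~\ref{fact:ent}(b), it follows that $\E[\beta_i^2\mid Z]\le4\lambda_i/|\cR|$.
Summing over the slots gives $1/4\le O(T(S/|\cR|)^{3/2})$, as required.
\end{proof}

\end{document}
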